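# A short proof of event-triggered output feedback stabilization by dynamic high-gain scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peralez, Andrieu, Nadri and Serres showed that an event-triggered output feedback with a dynamic high gain globally stabilizes triangular systems whose growth rate is polynomial in the output. We give a short, self-contained proof for the same systems and the same feedback. A weighted Gramian supplies the gains and a norm. One Gronwall estimate shows that the scaled state contracts by a fixed factor at each event. A two-case argument bounds the high gain. The stability estimate obtained is exponential in time and uniform in the triggering parameter. The estimate as originally printed needs a small correction on the first sampling interval, and we show that this correction is unavoidable.

## 1. The problem and previous work

Let $A$ be the $n\times n$ matrix with ones on the superdiagonal and zeros elsewhere. Let $B=(0,\dots,0,1)^\top$ and $C=(1,0,\dots,0)$. The plant is $\dot x=Ax+Bu+f(x)$, with output $Cx=x_1$. The continuous map $f$ satisfies

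$$
|f_j(x)|\le c(x_1)\,(|x_1|+\dots+|x_j|),\qquad c(y)=c_0+c_1|y|^q, \tag{1}
$$

where $c_0,c_1,q>0$. Uniqueness of solutions is not assumed.

The feedback of [1] has parameters $K_c,K_o,a_1,a_2,a_3,\alpha$. It starts at $t_0=0$ with $L(0)\ge1$ and $M(0)=1$. Write $L_k=L(t_k)$. On $[t_k,t_{k+1})$ the closed loop is

$$
\begin{aligned}
&\dot x=Ax+Bu_k+f(x),\qquad \dot{\hat x}=A\hat x+Bu_k,\qquad u_k=K_c\operatorname{diag}(L_k^n,\dots,L_k)\,\hat x(t_k),\\
&\dot L=a_2LM\,c(x_1),\qquad \dot M=a_3M\,c(x_1).
\end{aligned}\tag{2}
$$

The next event $t_{k+1}=t_k+\delta_k$ is the first time $t$ at which $(t-t_k)L(t^-)=\alpha$. At that time, with $\ell=L(t_{k+1}^-)$,

$$
\hat x^+=\hat x+\delta_k\operatorname{diag}(\ell,\dots,\ell^n)K_oC(\hat x-x),\qquad
L^+=(1-a_1\alpha)\ell+a_1\alpha,\qquad M^+=1. \tag{3}
$$

For a threshold $L_{\max}$, put

$$
d(t)=|x(t)|+|\hat x(t)|+(L(t)-L_{\max})_+ ,
$$

where $|\cdot|$ is the Euclidean norm and $y_+=\max\{y,0\}$.

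**The known result.** Theorem 2 of [1] asserts that there are $K_c,K_o$ and $a_1,a_2,a_3,\alpha^*>0$ with the following property. For each $\alpha\le\alpha^*$, solutions exist for all time, their inter-event times are bounded away from zero, and

$$
d(t)\le\beta(d(0),t) \tag{4}
$$

for some $L_{\max}$ and some $\beta$ of class $\mathcal{KL}$.

The theorem builds on continuous-time dynamic scaling [2, 3, 4], on periodic sampling for constant $c$ [5], on the observer of [6], and on the state feedback of [7].

The only proof I know is that of [1]; all comparisons here refer to its arXiv version. It uses three propositions and six lemmas. Three of the lemmas are imported from earlier papers, and the gains are taken from [8]. Observer and controller are estimated separately, with fifteen auxiliary functions of $\alpha$. The resulting Lyapunov decrement depends on $L_k/L(t_{k+1}^-)$. The gain is then bounded by means of a comparison equation and an exit-time argument.

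## 2. Statement, and what is new

Three points in the statement of [1] cannot be taken literally.

1. It allows $\alpha=0$, which gives $\delta_k=0$. We take $\alpha>0$.
2. Since $\delta_0\le\alpha/L(0)$, the minimal inter-event time must depend on the initial condition, as it does in the proof in [1].
3. Inequality (4) cannot hold at all times for all initial conditions. If $L_{\max}\ge1$, start from $x=\hat x=0$ and $L=L_{\max}$. Then $d(0)=0$, but $\dot L\ge a_2c_0L>0$, so $d(t)>0=\beta(0,t)$ on $(0,t_1)$. If $L_{\max}<1$ and $a_1\alpha\le1$, then $L\ge1$ always, so $d$ does not tend to zero.

The theorem below shows that the overshoot in point 3 is the only obstruction to (4).

**Theorem.** There are $K_c$, $K_o$ and $\eta>0$, depending only on $n$ and $q$, with the following property. Let

$$
0<a_1\le\eta,\qquad a_2\ge1/\eta,\qquad a_3\ge0 .
$$

Then there are constants $L_{\max},\nu>0$, a positive increasing function $L^*$, and a $\mathcal{KL}$ function $\beta(s,t)=\omega(s)e^{-\nu t}$ such that, for every $\alpha\in(0,\eta]$, every maximal solution of (2)–(3) satisfies the following.

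**(a)** It is defined for all $t\ge0$, and $\delta_k\ge\alpha/L^*(d(0))$ for all $k$.

**(b)** For all $k\ge0$ and all $t\in[t_k,t_{k+1})$,

$$
|x(t)|+|\hat x(t)|+(L_k-L_{\max})_+\le\beta(d(0),t).
$$

**(c)** Inequality (4) holds for all $t\ge0$, except possibly when both $t<t_1$ and $|L(0)-L_{\max}|<\alpha L_{\max}$. In that case it holds with $\alpha L_{\max}$ added to its right side.

Part (b) is global asymptotic stability of $\{x=\hat x=0,\ L\le L_{\max}\}$, without exception, for the sampled gain $L_k$ that the control uses. Part (c) is the estimate for the running gain $L(t)$. Its correction has the right order in $\alpha$ (see the remark after the proof).

The contribution is the proof, which simplifies [1] in three ways.

- Plant and observer are treated together. One sampling interval is a perturbed Euler step for a single dissipative matrix. The contraction factor does not depend on $L$, and the special choice $a_3=2n$ is not needed.
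- The bound on $L$ follows from one observation: when $L$ is large, $c(x_1)/L$ is small, so the reset removes more than the flow adds.
- The gains are constructed directly, so no lemma from the high-gain literature is used.

The proof also makes $L_{\max}$ and $\beta$ independent of $\alpha$.

Some ideas are borrowed. Scaling with a small exponent $b$ comes from [2, 3]. Freezing the scale at the end of the interval appears in [1, 6]. Matrix inequalities like those behind Lemma 1 are known [3, 4, 8]. Our derivation of them adapts the classical method of weighted Gramians [9, 10].

## 3. The gains and the norm

Fix $b\in(0,1]$ with $bq\le1/2$. Put

$$
D=\operatorname{diag}(b,b+1,\dots,b+n-1),\qquad
\Delta=\begin{pmatrix}D&0\\0&D\end{pmatrix},\qquad
H=\begin{pmatrix}A+BK_c&BK_c\\0&A+K_oC\end{pmatrix}.
$$

For $r>0$ we write $r^D=e^{(\log r)D}$, and similarly $r^\Delta$.

**Lemma 1.** There are $K_c$, $K_o$, a constant $\kappa\in(0,1]$ and an inner product on $\mathbb R^{2n}$, with norm $\|\cdot\|\ge|\cdot|$, such that for all $Z$

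$$
\langle Z,HZ\rangle\le-\kappa\|Z\|^2,\qquad \langle Z,\Delta Z\rangle\ge\kappa\|Z\|^2 .
$$

*Proof.* We use Finsler's observation twice. If a quadratic form $F$ is negative definite on the kernel of a form $G\ge0$, then $F-\mu G$ is negative definite for large $\mu$. (Otherwise, unit vectors $\xi_j$ with $F(\xi_j)\ge jG(\xi_j)$ accumulate at a unit vector where $G=0$ and $F\ge0$.)

To $\xi\in\mathbb R^n$ associate the polynomial

$$
p(s)=Ce^{-sA}\xi=\sum_{j=1}^n\xi_j\frac{(-s)^{j-1}}{(j-1)!}.
$$

Then $A\xi$ corresponds to $-p'$, and $D\xi$ corresponds to $bp+sp'$. Define a symmetric matrix $Q>0$ by

$$
\xi^\top Q\xi=\int_0^\infty p^2w\,ds,\qquad w(s)=\frac{s^{b-1}}{(1+s)^{2n-2+2b}} .
$$

The function $sp^2w$ is $O(s^b)$ at $0$ and $O(s^{-b})$ at $\infty$. So the integral converges, and the boundary terms below vanish.

*Observer gain.* Let $\xi\ne0$ and $C\xi=p(0)=0$. Since $w'<0$, integration by parts gives

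$$
2\xi^\top QA\xi=-\int_0^\infty(p^2)'w\,ds=\int_0^\infty p^2w'\,ds<0 .
$$

Hence, for $K_o=-\tau Q^{-1}C^\top$ with $\tau$ large, the matrix $A_o=A+K_oC$ satisfies $QA_o+A_o^\top Q<0$.

For any $\xi$, integration by parts also gives

$$
2\xi^\top QD\xi=\int_0^\infty p^2\big(2bw-(sw)'\big)\,ds
=\int_0^\infty p^2\Big(b+(2n-2+2b)\frac{s}{1+s}\Big)w\,ds .
$$

Thus

$$
bQ\le QD+DQ\le(2n-2+3b)Q. \tag{5}
$$

*Controller gain.* Let $J$ be the matrix that reverses the order of the coordinates. Put $K_c=K_o^\top J$ and $P=JQ^{-1}J$. Then $A_c:=A+BK_c=JA_o^\top J$, and $\tilde D:=JDJ=(n-1+2b)I-D$. By (5), $Q\tilde D+\tilde DQ\ge bQ$. Therefore

$$
\begin{aligned}
PA_c+A_c^\top P&=JQ^{-1}(QA_o+A_o^\top Q)Q^{-1}J<0,\\
PD+DP&=JQ^{-1}(Q\tilde D+\tilde DQ)Q^{-1}J>0 .
\end{aligned}
$$

*The norm.* For $Z=(X,E)$ put $\|Z\|^2=X^\top PX+\mu E^\top QE$. The form $\langle Z,\Delta Z\rangle$ is positive definite for every $\mu>0$. The form

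$$
\langle Z,HZ\rangle=X^\top PA_cX+X^\top PBK_cE+\mu E^\top QA_oE
$$

is negative definite for large $\mu$, by Finsler's observation. This gives $\kappa$. Finally, multiply the norm by a constant so that $\|\cdot\|\ge|\cdot|$. ∎

From now on, matrix norms are induced by $\|\cdot\|$. Differentiating $\|e^{-\lambda\Delta}Z\|^2$ in $\lambda$ gives

$$
\|e^{-\lambda\Delta}\|\le e^{-\kappa\lambda}\qquad(\lambda\ge0). \tag{6}
$$

## 4. One sampling interval

We will have $a_1,\alpha\le\eta<1$. Then the reset (3) gives $1\le L_{k+1}\le L(t_{k+1}^-)$, so $L\ge1$ always. Put

$$
z=(x,\hat x-x),\qquad v(t)=\|L(t)^{-\Delta}z(t)\|,\qquad v_k=v(t_k).
$$

Throughout this section, $t$ is any time reached by the flow from $t_k$, up to and including the next event. If $t=t_{k+1}$, values at $t$ mean left limits, while $L_{k+1}$ and $v_{k+1}$ are the values after the jump. Put

$$
\ell=L(t),\qquad \lambda=\log(\ell/L_k),\qquad \theta=\int_{t_k}^t c(x_1(s))\,ds .
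$$

On $[t_k,t]$ we have $1\le M\le e^{a_3\theta}$. The triggering rule and (2) therefore give

$$
\ell\,(t-t_k)\le\alpha,\qquad a_2\theta\le\lambda\le a_2\theta e^{a_3\theta}. \tag{7}
$$

Freeze the scale at $\ell$: for $s\in[t_k,t]$ let $Z(s)=\ell^{-\Delta}z(s)$, and let $Z_0=Z(t_k)$. Since $\ell^{-D}A=\ell A\ell^{-D}$ and $\ell^{-D}B=\ell^{1-n-b}B$, equation (2) becomes

$$
\dot Z=\ell(\mathcal AZ+\mathcal B_rZ_0)+g,\qquad r=L_k/\ell=e^{-\lambda}, \tag{8}
$$

where $g=(\ell^{-D}f(x),-\ell^{-D}f(x))$. If $t=t_{k+1}$, then $\ell\delta_k=\alpha$ and the observer jump in (3) becomes

$$
Z^+=(I+\alpha\mathcal C)Z(t). \tag{9}
$$

Here, with $R=\operatorname{diag}(r^n,\dots,r)$,

$$
\mathcal A=\begin{pmatrix}A&0\\0&A\end{pmatrix},\qquad
\mathcal B_r=\begin{pmatrix}BK_cR&BK_cR\\0&0\end{pmatrix},\qquad
\mathcal C=\begin{pmatrix}0&0\\0&K_oC\end{pmatrix}.
$$

Note that $\mathcal A+\mathcal B_1+\mathcal C=H$.

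By (1) and $\ell\ge1$, each component of $g$ has modulus at most $c(x_1)(|Z_1|+\dots+|Z_n|)$. So there is $m\ge1$, depending only on the objects in Lemma 1, such that for all $r\in[0,1]$

$$
\|\Delta\|\le m,\quad
\|\mathcal A\|+\|\mathcal B_r\|+\|\mathcal C\|\le m,\quad
\|\mathcal B_r-\mathcal B_1\|\le m(1-r),\quad
\|g\|\le m\,c(x_1)\|Z\| . \tag{10}
$$

Define

$$
\eta=\frac{\kappa}{20m^2},
$$

and assume from now on that $a_1$, $1/a_2$ and $\alpha$ lie in $(0,\eta]$. In particular $\theta\le\eta\lambda$, by (7).

**Lemma 2 (the scaled state contracts).** We have $v(t)\le2v_k$ and $v_{k+1}\le e^{-\kappa\alpha/2}v_k$.

*Proof.* Let $\varphi(s)=\|Z_0\|+\|Z(s)-Z_0\|$. By (8) and (10), $\|\dot Z\|\le m(\ell+c(x_1))\varphi$. By (7), the integral of $m(\ell+c(x_1))$ over $[t_k,t]$ is at most $h:=m\alpha+m\eta\lambda$. Gronwall's inequality gives $\varphi\le e^h\|Z_0\|$, so

$$
\|Z(s)\|\le e^h\|Z_0\|,\qquad \|Z(s)-Z_0\|\le(e^h-1)\|Z_0\|\le he^h\|Z_0\|. \tag{11}
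$$

Since $m\alpha\le1/20$, and by (6), we also have

$$
e^h\le2e^{m\eta\lambda},\qquad \|Z_0\|\le e^{-\kappa\lambda}v_k. \tag{12}
$$

As $m\eta\le\kappa$, it follows that $v(t)=\|Z(t)\|\le2v_k$.

Now let $t=t_{k+1}$, and put $\sigma=\alpha+\lambda$. By (8) and (9), $Z^+$ is an Euler step for $H$ plus four error terms:

$$
Z^+=(I+\alpha H)Z_0+\ell\int_{t_k}^t\mathcal A(Z-Z_0)\,ds+\alpha\mathcal C\big(Z(t)-Z_0\big)+\alpha(\mathcal B_r-\mathcal B_1)Z_0+\int_{t_k}^tg\,ds .
$$

By Lemma 1,

$$
\|I+\alpha H\|\le(1-2\kappa\alpha+m^2\alpha^2)^{1/2}\le1-\kappa\alpha+m^2\eta\sigma .
$$

By (10), (11) and $1-r\le\lambda$, the error terms have total norm at most

$$
m(\alpha h+\alpha\lambda+\theta)e^h\|Z_0\|\le3m^2\eta\sigma\,e^h\|Z_0\|,
$$

because each of $\alpha h$, $\alpha\lambda$ and $\theta$ is at most $m\eta\sigma$. With (12) and $1+y\le e^y$, we get

$$
\|Z^+\|\le(1-\kappa\alpha+7m^2\eta\sigma)\,e^{m\eta\lambda-\kappa\lambda}v_k\le e^{(8m^2\eta-\kappa)\sigma}v_k .
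$$

Finally, $1\le\ell/L_{k+1}\le(1-a_1\alpha)^{-1}\le e^{2\eta\alpha}$. Hence

$$
v_{k+1}=\|(\ell/L_{k+1})^{\Delta}Z^+\|\le e^{2m\eta\alpha}\|Z^+\|\le e^{(10m^2\eta-\kappa)\sigma}v_k\le e^{-\kappa\alpha/2}v_k .\qquad∎
$$

To bound the gain, define the following constants, none of which depends on $\alpha$:

$$
\nu=\min\{a_1/4,\ \kappa/2,\ q\kappa\},\qquad
\Gamma=\max\{2a_3,\ 2a_2/\nu\},\qquad
\Lambda=\max\{2,\ \Gamma^2c(2)^2\}.
$$

Put $\rho=e^{-\nu\alpha}$ and $G_k=\Lambda\max\{1,v_k^{2q}\}$. Note that $1/\rho\le1+\alpha\le2$.

**Lemma 3 (a large gain decreases).** We have $L(t)\le\max\{G_k,L_k/\rho\}$ and $L_{k+1}\le\max\{G_k,\rho L_k\}$.

*Proof.* For the second claim take $t=t_{k+1}$, so that $L_{k+1}\le\ell$. Both claims are then clear if $\ell\le G_k$.

Suppose $\ell>G_k$. For $s\in[t_k,t]$, Lemma 2 gives $|x_1(s)|\le L(s)^bv(s)\le2v_k\ell^b$. Since $bq\le1/2$,

$$
c(x_1(s))\le c(2)\max\{1,v_k^q\}\sqrt\ell=c(2)\sqrt{G_k\ell/\Lambda}\le\ell/\Gamma .
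$$

By (7), $\theta\le\alpha/\Gamma$, and then $\lambda\le a_2\theta e^{1/2}\le\nu\alpha$. This says that $\ell\le L_k/\rho$.

If $t=t_{k+1}$, then $\ell\ge2$ and $a_1\ge4\nu$ give

$$
L_{k+1}=\ell-a_1\alpha(\ell-1)\le(1-a_1\alpha/2)\,\ell\le\rho^2\ell\le\rho L_k .\qquad∎
$$

## 5. Proof of the theorem

**Every event occurs.** Consider the flow from $t_k$ while the trigger has not fired. Lemma 3 bounds $L$. Then (7) bounds $\theta$, and hence $M$, and Lemma 2 bounds $z$. So the solution cannot escape before the trigger fires. Since $L\ge1$, it fires with $0<\delta_k\le\alpha$. By induction, all $t_k$ are defined.

**Iterating the lemmas.** Put $L_{\max}=2\Lambda$ and $\bar L=\max\{L_0,\ L_{\max}v_0^{2q}\}$. By Lemma 2 and the choice of $\nu$,

$$
v_k\le\rho^kv_0,\qquad v_k^{2q}\le\rho^kv_0^{2q}.
$$

Thus $G_k\le\max\{\Lambda,\rho^{k+1}\bar L\}$. Lemma 3 now gives, by induction on $k$,

$$
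L_k\le\max\{\Lambda,\rho^k\bar L\},\qquad
L(t)\le\max\{L_{\max},\rho^{k-1}\bar L\}\quad\text{for }t\in[t_k,t_{k+1}). \tag{13}
$$

Write $d_0=d(0)$. By (6) and equivalence of norms, $v_0\le\|z(0)\|\le m_1d_0$ for a constant $m_1$. Hence

$$
\bar L\le L_{\max}+\gamma(d_0),\qquad\text{where }\gamma(s)=s+L_{\max}(m_1s)^{2q}. \tag{14}
$$

**Part (a).** Let $L^*(s)=2L_{\max}+2\gamma(s)$. By (13) and (14), $L\le L^*(d_0)$ throughout. Therefore $\delta_k=\alpha/L(t_{k+1}^-)\ge\alpha/L^*(d_0)$, and $t_k\to\infty$.

**Part (b).** Let $t\in[t_k,t_{k+1})$. The entries of $D$ are at most $n$, so

$$
|x(t)|+|\hat x(t)|\le3|z(t)|\le3L(t)^nv(t)\le6m_1d_0L^*(d_0)^n\rho^k . \tag{15}
$$

By (13) and (14), $(L_k-L_{\max})_+\le\gamma(d_0)\rho^k$. Since $t\le(k+1)\alpha$, we have $\rho^k\le2e^{-\nu t}$. So (b) holds with the $\mathcal{KL}$ function

$$
\beta(s,t)=\big(12m_1sL^*(s)^n+6\gamma(s)\big)e^{-\nu t}.
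$$

**Part (c).** In view of (15), inequality (4) holds at $t\in[t_k,t_{k+1})$ as soon as

$$
L(t)\le L_{\max}+3\gamma(d_0)\rho^k. \tag{16}
$$

For $k\ge1$ this follows from (13) and (14).

For $k=0$, Lemma 3 gives $L(t)\le\max\{G_0,(1+\alpha)L_0\}$, where

$$
G_0\le L_{\max}+\gamma(d_0),\qquad (1+\alpha)L_0\le L_{\max}+2d_0+\alpha L_{\max}.
$$

So (16) always holds with $\alpha L_{\max}$ added. If $L_0\ge(1+\alpha)L_{\max}$, then $\alpha L_{\max}\le d_0$. If $L_0\le(1-\alpha)L_{\max}$, then $(1+\alpha)L_0\le L_{\max}$. In both cases (16) holds as written. This proves (c) and the theorem. ∎

**Remark (the correction is of order exactly $\alpha$).** Take the solution with $x=\hat x=0$ and $L_0=L_{\max}$. Lemma 3 gives $L(t_1^-)\le2L_0$, so $\delta_0\ge\alpha/(2L_0)$. Since $\dot L\ge a_2c_0L_0$, we get $d(t_1^-)\ge a_2c_0\alpha/2$, although $d(0)=0$.

## References

The references give credit and context. The proofs above do not rely on any of them.

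1. J. Peralez, V. Andrieu, M. Nadri, U. Serres, *Event-triggered output feedback stabilization via dynamic high-gain scaling*, arXiv:1605.07425 (2016). Journal version: IEEE Trans. Automat. Control 63 (2018).
2. L. Praly, *Asymptotic stabilization via output feedback for lower triangular systems with output dependent incremental rate*, IEEE Trans. Automat. Control 48 (2003).
3. L. Praly, Z.-P. Jiang, *Linear output feedback with dynamic high gain for nonlinear systems*, Systems Control Lett. 53 (2004).
4. P. Krishnamurthy, F. Khorrami, *Dynamic high-gain scaling: state and output feedback with application to systems with ISS appended dynamics driven by all states*, IEEE Trans. Automat. Control 49 (2004).
5. C. Qian, H. Du, *Global output feedback stabilization of a class of nonlinear systems via linear sampled-data control*, IEEE Trans. Automat. Control 57 (2012).
6. V. Andrieu, M. Nadri, U. Serres, J.-C. Vivalda, *Self-triggered continuous–discrete observer with updated sampling period*, Automatica 62 (2015), 106–113.
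7. J. Peralez, V. Andrieu, M. Nadri, U. Serres, *Self-triggered control via dynamic high-gain scaling*, 10th IFAC Symposium on Nonlinear Control Systems (2016), 356–361.
8. V. Andrieu, L. Praly, A. Astolfi, *High gain observers with updated gain and homogeneous correction terms*, Automatica 45 (2009), 422–428.
9. V. I. Korobov, G. M. Sklyar, *Methods for constructing positional controls, and a feasible maximum principle*, Differential Equations 26 (1990).
10. J.-P. Gauthier, H. Hammouri, S. Othman, *A simple observer for nonlinear systems: applications to bioreactors*, IEEE Trans. Automat. Control 37 (1992).
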